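\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{mathrsfs}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Or}{\mathcal{O}}

\begin{document}

\title{Effective theory of confined two-dimensional chiral superfluids:\\ higher partial waves, edge current and sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the general coordinate invariant effective theory of Galilean chiral superfluids to pairing in any partial wave and to samples bounded by a wall. At a smooth wall the Wen-Zee term must be supplemented by chiral bosons, whose coupling to the superflow is fixed by symmetry. This gives the edge current and angular momentum in terms of the Fermi momenta of the edge modes, without a mean-field approximation. We derive the boundary condition for sound and the leading splitting of counter-rotating modes in a disc. In the BCS limit of $d+id$ and higher pairing, where the ground state has no macroscopic angular momentum, the splitting is nonzero and contains no free parameter. For $p+ip$ pairing it vanishes at zero temperature and is restored at order $T^2$ by the Majorana edge mode.
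\end{abstract}

\maketitle

\section{Introduction}

Every Cooper pair of a chiral superfluid rotates. How much of this rotation is visible on macroscopic scales has been debated since the early work on $^3$He-A \cite{Volovikbook,MM}. In two dimensions the question is tied to topology, because the weakly paired phase has gapless fermions on its boundary \cite{ReadGreen}. We study two-dimensional Galilean-invariant fermions with the condensate
\beq
\Delta_{\mathbf p}=(p_x+ip_y)^\nu\hat\Delta,\qquad \nu=1,2,\dots,
\eeq
whose orbital spin per fermion is $s=\nu/2$. The opposite chirality follows by reflection. We set $\hbar$, $k_B$ and the fermion mass to one.

The low-energy theory of the $\nu=1$ superfluid was developed in \cite{StoneRoy,HMS}. Moroz and Hoyos \cite{MH} cast it as a general coordinate invariant gauge theory with a Wen-Zee term, which gives the angular momentum $L=sN$ for $N$ fermions. They left the case $\nu\geq2$ open. There, mean-field calculations show that a sharp wall reduces $L$ almost to zero in the BCS limit \cite{TNO,Volovik,HTK,NHY}. The bulk action has since been carried to higher order in derivatives \cite{GHM}, but the reduction depends on the wall \cite{HTK} and no bulk term can describe it.

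In Sec.~\ref{theory} we construct the missing part of the theory, in both the Goldstone and the dual form. For $\nu\geq2$ the edge fermions cross zero energy at momenta $\bar k_a$ that are not small. They must then be kept as classical fields, at the same order as the Wen-Zee term. In Sec.~\ref{current} we find that the ground-state current along a smooth wall is
\beq \label{main1}
I=\frac s2\rho+\sum_a\frac{\chi_a\bar k_a^2}{4\pi},
\eeq
where $\rho$ is the bulk density and $\chi_a=\pm1$ is the chirality of a branch.

The same action governs the dynamics. In Sec.~\ref{sound} we obtain, at any coupling, the order $R^{-2}$ splitting of the sound modes with angular momenta $\pm m$ in a disc of radius $R$. For $\nu\geq2$ in the BCS limit it reduces to
\beq \label{main2}
\Omega_m-\Omega_{-m}=-\frac{\nu}{R^2}\,\frac{m^3}{z^2-m^2},\qquad J_m'(z)=0 .
\eeq
Thus sound is split in a state with $L\simeq0$, while it is not split at this order in the $p$-wave state with $L=N/2$. Section~\ref{thermal} treats the $p$-wave state at low temperature.

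Several ingredients have precedents. For a disc, and within Bogoliubov-de Gennes theory, the angular momentum implied by Eq.~\eqref{main1} was derived from spectral flow by Tada, Nie and Oshikawa \cite{TNO} and by Volovik \cite{Volovik}. Our argument needs neither mean-field theory nor a circular container. It is in the spirit of derivations of Luttinger's theorem from emergent conservation laws \cite{ETS}. Advected chiral bosons have been used for quantum Hall edges \cite{MHR}, and an auxiliary chiral boson imposes the no-stress condition on fluids with Hall viscosity \cite{ACGM,MNG}. Boundary actions for superfluids without edge fermions appear in \cite{Armas,CMR}. Forstner \emph{et al.} \cite{Forstner} estimated the splitting of sound for $\nu=1$ and noticed that it cancels at an abrupt specular wall. To our knowledge the superfluid wall action derived here, its boundary condition for sound, and the splittings for $\nu\geq2$ and for $T>0$ are new.

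\section{Effective theory with a wall} \label{theory}

\subsection{Bulk}

We assume that the bulk fermions are gapped and, as in \cite{MH}, that the particle current equals the momentum density. In a background gauge field $A_\mu$ and spatial metric $g_{ij}$ the Goldstone field $\theta$ has the action \cite{SonWingate,HMS}
\beq \label{bulk}
\begin{split}
S_{\rm bulk}&=\int dt\,d\mathbf x\sqrt g\,P(X),\\
X&=\D_t\theta-\tfrac12g^{ij}\D_i\theta\,\D_j\theta,
\end{split}
\eeq
where $\D_\mu\theta=\partial_\mu\theta-A_\mu-s\omega_\mu$ and $P$ is the pressure. In terms of a vielbein $e^a_i$ and $B=\varepsilon^{ij}\partial_iA_j$ the spin connection is
\beq
\omega_t=\tfrac12\big(\epsilon^{ab}e^{aj}\partial_te^b_j+B\big),\quad
\omega_i=\tfrac12\epsilon^{ab}e^{aj}\nabla_ie^b_j .
\eeq
The density, velocity and speed of sound are given by $\rho=P'$, $v_i=-\D_i\theta$ and $c_s^2=P'/P''$. Under a diffeomorphism $\xi^i(t,\mathbf x)$ the fields $\theta$ and $X$ are scalars, while
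\beq \label{dv}
\delta v^i=-\xi^k\partial_kv^i+v^k\partial_k\xi^i+\dot\xi^i .
\eeq

We count $X\sim v^i\sim\Or(1)$, and every further derivative as a small momentum $p$. The action \eqref{bulk} is complete through $\Or(p)$ \cite{HMS,GHM}. On the plane with $A_\mu=0$ we can take $\omega_\mu=0$, and $s$ drops out of it. Any parity violation of relative order $p$ in the spectrum of sound therefore comes from the wall.

\subsection{Wall variables}

Let the wall be a curve $Y^i(t,\sigma)$, oriented so that the fluid lies on its left. The arc length is $dl=\sqrt\gamma\,d\sigma$ with $\gamma=g_{ij}\partial_\sigma Y^i\partial_\sigma Y^j$. The unit tangent is $\tau^i=\partial_lY^i$ and the outward normal is $n^i$. We add to Eq.~\eqref{bulk} the term $\int dt\,dl\,\mathcal L_\partial$. It has one spatial integration fewer, so the $\Or(1)$ part of $\mathcal L_\partial$ is as important as the Wen-Zee term. This is the part that we determine.

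A diffeomorphism acts on the wall as $\delta Y^i=\xi^i(t,Y)$, so that $\delta\dot Y^i=\dot\xi^i+\dot Y^k\partial_k\xi^i$. By Eq.~\eqref{dv}, the relative velocity $v^i-\dot Y^i$ is then a vector. The $\Or(1)$ invariants that can be built from $\theta$ on the wall are $X$ and
\beq
w=\tau_i(v^i-\dot Y^i),\qquad w_n=n_i(v^i-\dot Y^i).
\eeq

The variation of Eq.~\eqref{bulk} contains the boundary term $\rho w_n\delta\theta$, so $w_n=0$ at leading order. Any term $Fw_n$ in $\mathcal L_\partial$ can thus be removed, up to higher orders, by a shift of $\theta$ with boundary value $-F/\rho$. We drop the dependence on $w_n$. We also use this freedom to replace $X$ by $X+w_n^2/2$ on the wall. For a static wall this means
\beq \label{static}
w=v\equiv-\D_l\theta,\qquad X=\D_t\theta-\tfrac12v^2 .
\eeq

\subsection{Smooth wall}

By a smooth wall we mean a one-body potential of microscopic width that depends only on the distance from the curve $Y$. Its profile is arbitrary. We make two assumptions about the edge.

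(i) Its gapless excitations are finitely many chiral fermions with nonzero velocities. Particle-hole symmetry relates a zero crossing at momentum $\bar k_a$ to one at $-\bar k_a$. Each such pair forms one complex fermion, labeled by $a$, which moves along $\chi_a\tau^i$. An unpaired crossing at zero momentum is a Majorana mode.

(ii) The number of each complex fermion is conserved at low energy. This is the generic situation at a smooth wall, where processes that change these numbers conflict with the conservation of tangential momentum or spin.

This is the structure found in mean-field solutions \cite{TNO,Volovik}. We assume nothing about the strength of the interactions.

We bosonize each complex fermion as $e^{i\phi_a}$. Its particle number and spin are first removed with the help of $\theta$ and of the angle between $\tau^i$ and the vielbein, so that $\phi_a$ is a neutral scalar. We do not subtract the rapid oscillation from $\phi_a$. Hence
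\beq
k_a=\partial_l\phi_a\sim\Or(1)
\eeq
is the local Fermi momentum and $\chi_ak_a/2\pi$ is the conserved density. The commutators of these densities are fixed by the chiral anomaly and are reproduced by the Floreanini-Jackiw kinetic term \cite{FJ}. Band curvature and interactions enter through the energy function. At $\Or(1)$ we therefore have
\beq \label{ansatz}
\mathcal L_\partial=-\sum_a\frac{\chi_a}{4\pi}k_a\partial_t\phi_a-H(k,X,w),
\eeq
with $H$ so far arbitrary.

The potential of a smooth wall depends on the curve but not on its parametrization. The action must hence be invariant under
\beq
\delta Y^i=-\eta\,\partial_\sigma Y^i,\qquad\delta\phi_a=-\eta\,\partial_\sigma\phi_a
\eeq
for every $\eta(t,\sigma)$. The terms without $\dot\eta$ sum to a total $\sigma$-derivative. The remaining ones come from $\delta w=\sqrt\gamma\,\dot\eta$ and $\delta\partial_t\phi_a=-\sqrt\gamma\,\dot\eta\,k_a$, and give
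\beq \label{var}
\delta S=\int dt\,d\sigma\,\gamma\,\dot\eta\,(I_f-\partial_wH),\quad
I_f\equiv\sum_a\frac{\chi_ak_a^2}{4\pi}.
\eeq
Thus $\partial_t[\gamma(I_f-\partial_wH)]$ must vanish for all configurations. The metric can be given any local time dependence while $k_a$, $X$ and $w$ are held fixed by adjusting $\phi_a$ and $A_\mu$. It follows that $\partial_wH=I_f$, with no additive constant. We arrive at
\beq \label{wall}
\mathcal L_\partial=-\sum_a\frac{\chi_a}{4\pi}k_a\big(\partial_t\phi_a+wk_a\big)-h(k,X).
\eeq
Equations \eqref{bulk} and \eqref{wall} define the effective theory for any $\nu$, on curved surfaces and for moving walls. The details of the wall enter only through the chiralities $\chi_a$ and the function $h$.

Since $\theta\sim\phi_a\sim p^{-1}$, the bulk and wall actions scale as $p^{-3}$ and $p^{-2}$. Every loop therefore costs at least $p^2$. At $T=0$ Majorana modes contribute only through loops. The classical equations of motion are thus exact at the order of the Wen-Zee term. For a static wall and metric, varying $\phi_a$ and $\theta$ gives
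\begin{align}
&\partial_tk_a+\partial_l\Big(vk_a+2\pi\chi_a\frac{\partial h}{\partial k_a}\Big)=0,\label{eomk}\\
&\rho\,n_iv^i=\partial_t\lambda+\partial_lj,\label{eomn}
\end{align}
where
\beq \label{lj}
\lambda=-\partial_Xh,\qquad j=\lambda v+I_f .
\eeq
Here $\lambda$ is the excess particle number per unit length of the wall.

\subsection{Rough wall} \label{rough}

A rough wall has a rest frame, so the argument based on Eq.~\eqref{var} does not apply to it. It also mixes the edge branches. Consider a static wall that is homogeneous on average, at wavelengths so long that no conserved edge density couples to sound. Then
\beq \label{roughL}
\begin{split}
\mathcal L_\partial&=-H(X,v),\\
H&=H_0(X)+f(X)\,v+\Or(v^2),
\end{split}
\eeq
where $f$ depends on the wall. Equation \eqref{eomn} holds with $\lambda=-\partial_XH$ and $j=\lambda v+\partial_vH$.

\subsection{Dual description}

We return to a static smooth wall in a static metric. Let $\epsilon_\partial(\lambda,k)=h+\lambda X$ be the Legendre transform of $h$.\footnote{We need $\lambda\neq0$ and $\partial_X^2h\neq0$. This can be arranged by moving the nominal position of the wall by a microscopic distance, which adds a multiple of $P(X)$ to $h$.} Then Eq.~\eqref{wall} is obtained by eliminating $\lambda$ and $j$ from
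\beq
\begin{split}
\mathcal L_\partial={}&\lambda\D_t\theta+j\D_l\theta+\frac{(j-I_f)^2}{2\lambda}-\epsilon_\partial(\lambda,k)\\
&-\sum_a\frac{\chi_a}{4\pi}k_a\partial_t\phi_a .
\end{split}
\eeq
With the bulk also written in first-order form \cite{MH}, $\theta$ is a Lagrange multiplier. In the bulk its constraint is solved by $(\rho,\rho v^i)^\mu=\varepsilon^{\mu\alpha\beta}\partial_\alpha a_\beta$, which leads to the dual Lagrangian of \cite{MH},
\beq
\mathcal L=\frac{g^{ij}e_ie_j}{2b}-\epsilon(b)-\varepsilon^{\mu\alpha\beta}(A_\mu+s\omega_\mu)\partial_\alpha a_\beta .
\eeq
Here $e_i$ and $b$ are the field strengths of $a_\mu$, and $\epsilon$ is the internal energy density.

On the wall the constraint is Eq.~\eqref{eomn}, whose left-hand side is now $\partial_la_t-\partial_ta_l$. It is solved by
\beq
\lambda=\partial_l\zeta-a_l,\qquad j=a_t-\partial_t\zeta,
\eeq
where the scalar $\zeta$ shifts under dual gauge transformations. The dual wall Lagrangian is
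\beq
\begin{split}
\mathcal L_\partial={}&\frac{(j-I_f)^2}{2\lambda}-\epsilon_\partial(\lambda,k)-\sum_a\frac{\chi_a}{4\pi}k_a\partial_t\phi_a\\
&-\lambda(A_t+s\omega_t)-j(A_l+s\omega_l).
\end{split}
\eeq
Its last line makes the Wen-Zee term gauge invariant in the presence of the wall.

\section{Edge current and angular momentum} \label{current}

From now on we consider a flat, simply connected sample without vortices, whose size and radii of curvature are of order $R$. The particle current is $-\delta S/\delta A_i$. Through $\omega_t=B/2$, the variation of the bulk action contains
\beq
\begin{split}
-\frac s2\int d\mathbf x\,\rho\,\delta B={}&\frac s2\int d\mathbf x\,\epsilon^{ij}\partial_i\rho\,\delta A_j\\
&-\frac s2\oint dl\,\rho\,\delta A_l .
\end{split}
\eeq
These terms give the Mermin-Muzikar current \cite{MM} and its contribution at the wall. The variation of Eq.~\eqref{wall} is $-j\,\delta A_l-\frac s2\lambda\,\delta B$. The second term is a dipole layer and carries no net current. The line current is therefore
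\beq \label{Igen}
I=\frac s2\rho+\lambda v+I_f .
\eeq

In the ground state $\theta=\mu t$ and $v=0$, and $h(k,\mu)$ is the grand potential per unit length. The momenta take the values $\bar k_a(\mu)$ that minimize it. At these values the energy $2\pi\chi_a\,\partial h/\partial k_a$ for adding an edge fermion vanishes. The $\bar k_a$ are thus the momenta at which the single-particle spectrum of the interacting edge is gapless, and Eq.~\eqref{Igen} becomes Eq.~\eqref{main1}. The form of $h$ has dropped out of this relation.

To find the angular momentum we take $\delta A_i=-\frac12B\epsilon_{ij}x^j$ with constant $B$, which changes the Lagrangian by $-BL/2$. Since $\oint dl\,\delta A_l=B\mathcal A$, where $\mathcal A$ is the area, we obtain
\beq \label{L}
L=sN+\frac{\mathcal A}{2\pi}\sum_a\chi_a\bar k_a^2+\Or(R).
\eeq
The error comes from wall terms with derivatives and from the quantization of $\oint dl\,k_a$.

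If the edge is gapped, or carries only modes at zero momentum, Eq.~\eqref{L} gives $L=sN$ as in \cite{MH}. This covers the strongly paired phase for every $\nu$ and the usual $p$-wave edge. For a disc with all $\chi_a=-1$ it reproduces the mean-field result of \cite{TNO,Volovik}.

We will also need the known edge spectrum at a hard wall in the BCS limit \cite{TNO}. A two-component gas, with $\rho=k_F^2/2\pi$, has $\nu$ complex branches with $\chi_a=-1$. Their velocities are of order $\Delta/k_F$, where $\Delta$ is the gap, and
\beq
\bar k_a=k_F\sin\frac{\pi(2a-1-\nu)}{2\nu},\qquad a=1,\dots,\nu .
\eeq
For $\nu\geq2$ this gives $\sum_a\bar k_a^2=\nu k_F^2/2$, so that
\beq \label{BCS}
I_f=-\frac s2\rho .
\eeq
In a spin-polarized gas both $\rho$ and $\sum_a\bar k_a^2$ are halved, and Eq.~\eqref{BCS} is unchanged.

The two parts of Eq.~\eqref{main1} cancel in this limit, but they have different dynamics. The first is a magnetization current and is absent from the particle balance \eqref{eomn}. The second is carried by conserved fermions and appears in it. Sound can therefore tell them apart.

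\section{Sound and edge modes} \label{sound}

\subsection{Boundary condition}

We set $A_\mu=0$ and $\theta=\mu t+\vartheta$. In the bulk $\partial_t^2\vartheta=c_s^2\nabla^2\vartheta$. Let $\vartheta\propto e^{i(ql-\Omega t)}$ along the wall. In Appendix~\ref{AppA} we linearize Eqs.~\eqref{eomk} and \eqref{eomn} and eliminate the edge fields. The result is
\beq \label{bc}
\rho\,\partial_n\vartheta+\Pi(\Omega,q)\,\vartheta=0,
\eeq
with
\beq \label{Pi}
\begin{split}
\Pi={}&\alpha''\Omega^2-\alpha'q^2\\
&+\sum_a\frac{\chi_a}{2\pi}\,
\frac{\kappa_a^2q^3-2u_a\kappa_a\beta_aq^2\Omega+u_a\beta_a^2\Omega^3}{\Omega-u_aq}.
\end{split}
\eeq
Here $\alpha(\mu)=h(\bar k(\mu),\mu)$ is the line tension, primes are derivatives with respect to $\mu$, and $u_a=\chi_a|u_a|$ are the velocities of the edge modes. If different branches do not interact, $\kappa_a=\bar k_a$ and $\beta_a=\bar k_a'$. In general $\kappa_a$ and $\beta_a$ are the components of $\bar k$ and $\bar k'$ in the basis of normal modes. In the ground state one always has $I_f=\sum_a\chi_a\kappa_a^2/4\pi$.

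At $\Omega=0$, Eq.~\eqref{Pi} gives the superfluid density of the wall, $\Pi/q^2=\lambda-\sum_a\kappa_a^2/(2\pi|u_a|)$. The subtracted term is Landau's normal density for fermions with momentum $\kappa_a$ and density of states $1/(2\pi|u_a|)$. An independent check of the full frequency dependence is given in Appendix~\ref{AppB}.

\subsection{Modes of a disc}

In a disc the modes are $\vartheta=J_m(\Omega r/c_s)e^{\pm im\varphi-i\Omega t}$ with $m\geq1$, and $q=\pm m/R$. In Eq.~\eqref{bc} the first term is of order $R^{-1}$ and the second is of order $R^{-2}$. At leading order $\Omega=c_sz/R$, where $z>m$ is a zero of $J_m'$. We assume that this frequency is not resonant with an edge mode, $c_sz\neq|u_a|m$, which is automatic for $|u_a|<c_s$. Using $J_m''(z)=-(1-m^2/z^2)J_m(z)$, we find
\beq \label{shift}
\Omega_{\pm m}=\frac{c_sz}{R}+\frac{c_sz\,\Pi(c_sz/R,\pm m/R)}{\rho\,(z^2-m^2)}+\Or(R^{-3}).
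\eeq
Wall terms with derivatives and bulk terms of order $p^2$ affect only the remainder.

The line tension cancels in the splitting $\Delta\Omega=\Omega_m-\Omega_{-m}$, and we obtain
\begin{widetext}
\beq \label{split}
\Delta\Omega=\frac{m\,c_s^2z^2}{\pi\rho R^2(z^2-m^2)}\sum_a\chi_a\,
\frac{m^2\kappa_a(\kappa_a-2u_a^2\beta_a)+c_s^2z^2u_a^2\beta_a^2}{c_s^2z^2-m^2u_a^2}+\Or(R^{-3}).
\eeq
\end{widetext}
This holds for every partial wave and coupling for which assumptions (i) and (ii) are satisfied.

If there are no branches at nonzero momentum, $\Delta\Omega=\Or(R^{-3})$ although $L=sN$. The cancellation found for $\nu=1$ in \cite{Forstner} is therefore enforced by symmetry. It survives interactions and changes of the wall profile as long as no such branch appears.

Next, let the edge modes be slow, $|u_a|\ll c_s$, with $c_s^2\beta_a$ at most of the order of the edge Fermi momenta. Only the term with $\kappa_a^2$ survives in Eq.~\eqref{split}, and Eq.~\eqref{L} gives
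\beq \label{slow}
\Delta\Omega=\frac{4I_f}{\rho R^2}\frac{m^3}{z^2-m^2}
=\frac{2(L-sN)}{NR^2}\frac{m^3}{z^2-m^2}.
\eeq
The splitting measures the missing angular momentum $L-sN$.

The BCS limit is of this type, since $|u_a|/c_s\sim\Delta/k_F^2$ and $\beta_a\sim1/k_F$. Substituting Eq.~\eqref{BCS} yields Eq.~\eqref{main2}, which is valid for a hard wall when $\Delta\ll k_F^2$ and $R\gg k_F/\Delta$. The lowest dipole and quadrupole modes have $z\simeq1.841$ and $z\simeq3.054$. Their splittings are $-0.42\,\nu/R^2$ and $-1.50\,\nu/R^2$. The mode that rotates with the pairs has the lower frequency.

In atomic gases $L$ is commonly inferred from the quadrupole splitting through $\Delta\Omega=2L/(N\langle r^2\rangle)$ \cite{ZS}. That formula assumes that one pair of modes saturates the relevant sum rules. In a disc it would give $2/R^2$ for $\nu=1$ and zero for $\nu\geq2$ in the BCS limit, whereas we find zero and $-1.50\,\nu/R^2$. It cannot be applied to the intrinsic angular momentum of a chiral superfluid.

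Finally, consider the rough wall \eqref{roughL}. Its ground-state current is $I=s\rho/2+f(\mu)$. The function $f$ contributes $-f'v$ to $\delta\lambda$ and $f'\delta X$ to $\delta j$, where $v=-\partial_l\vartheta$ and $\delta X=\partial_t\vartheta$. By Eq.~\eqref{eomn}, the part of $\Pi$ that is odd in $q$ equals $2f'q\Omega$. With $d\rho/d\mu=\rho/c_s^2$, Eq.~\eqref{shift} gives
\beq \label{roughsplit}
\Delta\Omega=\frac{4mz^2}{R^2(z^2-m^2)}\Big(\frac{dI}{d\rho}-\frac s2\Big).
\eeq
Again sound responds only to the deviation of $I$ from $s\rho/2$. For $s=1/2$ and $I=s\rho/2$, the two terms in Eq.~\eqref{roughsplit} agree in magnitude with the static and dynamic contributions of \cite{Forstner}.

\subsection{Dispersion of edge modes}

The coupling also acts back on the edge. At a straight wall a subsonic mode decays into the bulk with the rate $K=(q^2-\Omega^2/c_s^2)^{1/2}$, and Eq.~\eqref{bc} becomes $\rho K+\Pi=0$. The residue of $\Pi$ at $\Omega=u_aq$ is $\chi_aq^3(\kappa_a-u_a^2\beta_a)^2/2\pi$. For a nondegenerate branch with $|u_a|<c_s$ we find
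\beq \label{edge}
\Omega=u_aq-\frac{\chi_a(\kappa_a-u_a^2\beta_a)^2}{2\pi\rho\sqrt{1-u_a^2/c_s^2}}\,q|q|+\Or(q^3).
\eeq
The nonanalytic term is due to the backflow of the condensate and is absent if the order parameter is held fixed. For the spin-polarized $f+if$ superfluid in the BCS limit, $\kappa^2=3k_F^2/4=3\pi\rho$ and $\Omega=uq+\frac32q|q|$. Equation \eqref{edge} is the dispersion of the linearized theory and does not include the broadening caused by cubic terms in $h$.

\section{Majorana mode at low temperature} \label{thermal}

Consider a $p+ip$ superfluid at a smooth wall that carries only Majorana modes, with common velocity $u(X)<0$ and total central charge $c$. A spin-polarized gas has $c=1/2$. We take $|u|/R\ll T\ll\Delta$ and assume that the edge exchanges no heat with the phonon gas during a period of sound.

Let $\mathcal P$ be the momentum density of the Majorana modes. It generates reparametrizations of the wall, so Eq.~\eqref{var} holds with $\mathcal P$ in place of $I_f$. The energy of a quasiparticle with momentum $k$ is thus $Uk$, where $U=u(X)+v$. In Eq.~\eqref{lj} we must put $I_f=\mathcal P$ and $h=h_0(X)+u(X)\mathcal P$. In equilibrium
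\beq
\mathcal P_0=-\int_0^\infty\frac{dk}{2\pi}\frac{k}{e^{|u|k/T}+1}\,2c=-\frac{\pi cT^2}{12u^2},
\eeq
which is the known $T^2$ reduction of the edge current \cite{Sauls}.

The quasiparticles obey $\dot l=U$ and $\dot k=-k\,\partial_lU$. The first moment of their kinetic equation is
\beq
\partial_t\mathcal P+\partial_l(U\mathcal P)+\mathcal P\,\partial_lU=0 .
\eeq
Linearizing gives $\delta\mathcal P=2\mathcal P_0q(v+u'\delta X)/(\Omega-uq)$. This variation adds $i(q+u'\Omega)\delta\mathcal P$ to the right-hand side of Eq.~\eqref{eomn}. Up to terms even in $q$, we obtain
\beq
\Pi=2\mathcal P_0\,\frac{q\,(q+u'\Omega)^2}{\Omega-uq}.
\eeq
Thermal phonons do not contribute to the splitting at this order, because their leading boundary condition preserves parity. In the BCS limit $|u|\ll c_s$ and $|u'|c_s\ll1$, and Eq.~\eqref{shift} gives
\beq \label{Tsplit}
\Delta\Omega=-\frac{\pi cT^2}{3\rho u^2R^2}\,\frac{m^3}{z^2-m^2}.
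\eeq
Since the zero-temperature term of order $R^{-2}$ vanishes, this splitting is due entirely to the Majorana modes and determines $c/u^2$.

\section{Conclusion}

We have extended the effective theory of \cite{MH} to arbitrary partial waves and to confined samples. At a smooth wall, reparametrization invariance fixes how the edge fermions couple to the superflow. The resulting action contains both $L=sN$ and its reduction for $\nu\geq2$, and shows that the relation of $L$ to the edge Fermi momenta survives interactions. It predicts the splittings \eqref{split} and \eqref{Tsplit} and the nonanalytic edge dispersion \eqref{edge}.

These are results of an effective theory. They rest on the stated field content of the edge, which we have not derived from an interacting microscopic Hamiltonian. The BCS values also use the quasiclassical spectrum of \cite{TNO}. Traps that vary on the scale of the whole cloud are not covered, because the transition between weak and strong pairing then takes place inside the fluid. It would be interesting to treat the transition line as a dynamical wall.

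\appendix

\section{Linearized edge dynamics} \label{AppA}

Let $\chi={\rm diag}(\chi_a)$ and $M_{ab}=2\pi\,\partial^2h/\partial k_a\partial k_b$, evaluated in the ground state. The matrix $M$ is positive definite, since $h$ is at a minimum and no velocity vanishes. Differentiating $\partial h/\partial k_a=0$ and $\alpha=h(\bar k(\mu),\mu)$ with respect to $\mu$ gives
\beq \label{thermo}
\begin{split}
&\partial_X\partial_{k_a}h=-\frac{(M\bar k')_a}{2\pi},\qquad \partial_Xh=\alpha',\\
&\partial_X^2h=\alpha''+\frac{\bar k'^{\,T}M\bar k'}{2\pi}.
\end{split}
\eeq
The linearization of Eq.~\eqref{eomk} is then
\beq \label{lin}
\partial_t\delta k+\partial_l\big[\bar k\,v+\chi M(\delta k-\bar k'\delta X)\big]=0 .
\eeq

The symmetric matrix $M^{-1/2}\chi M^{-1/2}$ has the same signature as $\chi$. An orthogonal matrix $Q$ therefore brings it to the form ${\rm diag}(1/u_a)$ with ${\rm sgn}\,u_a=\chi_a$. The matrix $O=M^{-1/2}Q\,{\rm diag}(|u_a|^{1/2})$ satisfies
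\beq
O^T\chi O=\chi,\qquad O^TMO={\rm diag}(|u_a|),
\eeq
and hence $O^{-1}\chi MO={\rm diag}(u_a)$. We define
\beq
\kappa=O^{-1}\bar k,\qquad\beta=O^{-1}\bar k',\qquad y=O^{-1}\delta k .
\eeq
With $v=-iq\vartheta$ and $\delta X=-i\Omega\vartheta$, Eq.~\eqref{lin} is solved by
\beq \label{y}
y_a=-iq\,\frac{\kappa_aq-u_a\beta_a\Omega}{\Omega-u_aq}\,\vartheta .
\eeq

From Eqs.~\eqref{lj} and \eqref{thermo},
\beq
\begin{split}
\delta\lambda&=-\alpha''\delta X+\sum_a\frac{\chi_au_a\beta_a}{2\pi}(y_a-\beta_a\delta X),\\
\delta j&=-\alpha'v+\sum_a\frac{\chi_a\kappa_a}{2\pi}y_a .
\end{split}
\eeq
Equation \eqref{eomn} reads $-\rho\,\partial_n\vartheta=-i\Omega\,\delta\lambda+iq\,\delta j\equiv\Pi\vartheta$. Inserting Eq.~\eqref{y}, we get
\beq
\begin{split}
\Pi={}&\alpha''\Omega^2-\alpha'q^2\\
&+\sum_a\frac{\chi_a}{2\pi}\Big[u_a\beta_a^2\Omega^2+\frac{q(\kappa_aq-u_a\beta_a\Omega)^2}{\Omega-u_aq}\Big].
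\end{split}
\eeq
Putting the bracket over a common denominator gives Eq.~\eqref{Pi}. The odd part is
\beq
\begin{split}
&\Pi(\Omega,q)-\Pi(\Omega,-q)\\
&\quad=\frac{q\Omega}{\pi}\sum_a\chi_a\frac{\kappa_a(\kappa_a-2u_a^2\beta_a)q^2+u_a^2\beta_a^2\Omega^2}{\Omega^2-u_a^2q^2},
\end{split}
\eeq
which together with Eq.~\eqref{shift} yields Eq.~\eqref{split}.

\section{Comparison with a classical fluid} \label{AppB}

A classical fluid with Hall viscosity and no tangential stress at its boundary admits a description with a chiral boson \cite{ACGM,MNG}. Its boundary condition for sound should therefore be a special case of Eq.~\eqref{Pi}. We check this by solving for the boundary layer directly.

The linearized equations for $\varrho=\delta\rho/\rho$ and the velocity $V_i$ are \cite{ACGM}
\beq
\partial_t\varrho=-\partial_iV_i,\quad
\partial_tV_i=-c_s^2\partial_i\varrho-\frac s2\epsilon_{ij}\nabla^2V_j .
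\eeq
The substitution $V_i=-\partial_i\vartheta+\frac s2\epsilon_{ij}\partial_j\varrho$ reduces them to
\beq
\partial_t\varrho=\nabla^2\vartheta,\qquad
\partial_t\vartheta=c_s^2\varrho-\frac{s^2}{4}\nabla^2\varrho .
\eeq
Take the fluid at $y>0$ and all fields proportional to $e^{i(qx-\Omega t)}$, with $q$ and $\Omega$ small. One solution is sound, with $\varrho=-i\Omega\vartheta/c_s^2$. The other is a boundary layer proportional to $e^{-k_0y}$, with $k_0=2c_s/s$ and amplitudes $\varrho_1$ and $\vartheta_1=-i\Omega\varrho_1/k_0^2$.

At $y=0$ we impose zero tangential stress, $\partial_xV_x=\partial_yV_y$, and $V_y=0$. In terms of the sound field $\vartheta$, these conditions are, to the required order,
\beq
\begin{split}
&\Big(2q^2-\frac{\Omega^2}{c_s^2}\Big)\vartheta=i(\Omega+2c_sq)\varrho_1,\\
&-\partial_y\vartheta=\frac{sq\Omega}{2c_s^2}\vartheta+\frac{is}{2}\Big(q+\frac{\Omega}{c_s}\Big)\varrho_1 .
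\end{split}
\eeq
Eliminating $\varrho_1$ and using $\partial_n=-\partial_y$ gives Eq.~\eqref{bc} with
\beq \label{classical}
\Pi=-s\rho\,\frac{q^3+2q^2\Omega/c_s-\Omega^3/(2c_s^3)}{\Omega+2c_sq}.
\eeq

The pole corresponds to one branch with $\chi=-1$ and $u=-2c_s$. The classical fluid at rest has no line tension and no edge current, so Eq.~\eqref{main1} requires $\kappa^2=2\pi s\rho$. It follows that $\beta=d\kappa/d\mu=\kappa/2c_s^2$. With these values Eq.~\eqref{Pi} reproduces all three coefficients in the numerator of Eq.~\eqref{classical}.

\end{document}
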